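\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{counter}[lemma]{Counter-example}

\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fin}[1]{\mathfrak F(#1)}
\newcommand{\Pf}[1]{\mathfrak P_{\mathrm f}(#1)}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\With}{\mathop{\mbox{\Large\&}}\nolimits}
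\newcommand{\Loplus}{\mathop{\overset{\bullet}{\bigoplus}}\nolimits}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\iter}{\mathsf{iter}}
\newcommand{\ms}[1]{\overline{#1}}
\newcommand{\st}{;\ }

\title{Finitary datatypes by well-founded induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Tasson and Vaux that lazy trees form
  a finiteness space whose constructors and iterator are finitary. Their
  transport lemma is reduced to taking a supremum of suprema, and one induction
  principle replaces both the continuity theory of functors and the analysis
  of approximants of the iterator. The proof covers arbitrary signatures. For
  infinite ones, the original description of the finitary sets of paths fails,
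  and we prove a corrected one.
\end{abstract}

\section{Introduction}

A finiteness space \citep{ehrhard} is a set with a family of \emph{finitary}
subsets, which equals its bidual for the relation of having finite
intersection. These spaces model the simply typed $\lambda$-calculus, but the
fixpoint operator of the underlying relational model is not finitary. So each
recursion scheme needs a finiteness proof of its own.

\citet{tv} treat iteration on trees. Given a set $I$ of sorts, arities $J_i$
and spaces of labels $\cA_i$, they consider the least fixpoint of
\[
  \cT\cX=\Loplus_{i\in I}\bigl(\cA_i\with\cX^{\with J_i}\bigr).
\]
Their main theorem (Theorem~6.14) describes this space and states that it has
finitary constructors and a finitary iterator satisfying the expected equation.
The proof starts from their \emph{transport lemma}. To reach the fixpoint, it
develops transport functors, two orders on finiteness spaces, exact suprema and
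continuity. To handle the iterator, it shows that a sequence of finitary
approximants stabilizes on each finitary input, and then controls inverse
images by three invariants concerning indices, values and sizes.

The present proof uses the fact that a finitary set of paths is well founded.
We put this condition in the definition of the space, which gives an induction
principle at once. A first induction shows that the space is the least
fixpoint. A second one shows that the iterator is finitary: there are finitely
many ways to evaluate the root, and each makes finitely many recursive calls.
No continuity, approximants or invariants are involved. We also prove the
transport lemma anew, by describing finitary sets as those on which certain
functions are bounded.

One clause of the original theorem needs a correction. It says, for all $I$ and
$J_i$, that a set of paths is finitary iff its lengths are bounded and its
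labels of each sort form a finitary set. We prove that this holds exactly when
$I$ and all the $J_i$ are finite, and we give a description by transport that
is always valid. All the other assertions are proved as stated, with no
restriction on the signature.

\subsubsection*{Related work.}
The paths, the constructors and the iterator below are those of \citet{tv}, who
build on the lazy integers of \citet{glt} and on the finitary semantics of
system~$T$ of \citet{vaux}. Their proof of the transport lemma adapts Ehrhard's
treatment of the exponential.

Finiteness structures also occur under other names: they are the antitall
bornologies of \citet{protasov}, and the Fr\'echet ideals of set theory. Two of
our ingredients come from these subjects. Lemma~\ref{lem:bounded} is, up to
terminology, the bornological description of the $\ell^\infty$-spaces of
\citet{fk}. The unlabelled prototype of Definition~\ref{def:trees} is the ideal
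generated by the well-founded trees on $\N$, which is known to be Fr\'echet
\citep[Example~9.6]{uzcategui}. General constructions of fixpoints of types in
orthogonality models are given by \citet{ej} and \citet{fgj}. Our argument is
closer in spirit to the reducibility proof for system~$T$ \citep{glt}, and
assumes no result from any of these works.

\subsubsection*{Outline of the paper and main results.}
Section~\ref{sec:rel} fixes notation. Section~\ref{sec:transport} proves the
transport lemma (Lemma~\ref{lem:transport}). Section~\ref{sec:fix} constructs
the least fixpoint and its induction principle. Section~\ref{sec:data} treats
the constructors and the iterator, and ends with the main result,
Theorem~\ref{thm:main}. Like Tasson and Vaux, we use the axiom of choice.

\section{Sets and multirelations}\label{sec:rel}

For a set $a$, let $\Pf a$ be the set of its finite subsets and $a^!$ the set
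of finite multisets of its elements. Multisets are written
$\ms\alpha=[\alpha_1,\dots,\alpha_p]$, and their union is written $+$. We put
$\sum_k a_k=\{(k,\alpha)\st\alpha\in a_k\}$. For a relation
$f\subseteq A\times B$, the images of a subset and of a point are $f\cdot a$
and $f\cdot\alpha$, and
$f\backslash b=\{\alpha\in A\st f\cdot\alpha\subseteq b\}$.

A \emph{multirelation} is a subset of $A_1^!\times\dots\times A_n^!\times B$.
We read typed $\lambda$-terms as multirelations in the usual way. A term
denotes a set of pairs $(\Gamma,\beta)$, where $\Gamma$ assigns a multiset to
each variable of the context:
\begin{itemize}
\item a variable $x$ denotes the pairs $(\Gamma,\alpha)$ where $\Gamma$ is
  $[\alpha]$ at $x$ and $[\,]$ elsewhere;
\item a set $R$, used as a constant, denotes the pairs $(\Gamma,\rho)$ where
  $\rho\in R$ and $\Gamma$ is $[\,]$ everywhere;
\item an application $s\,u$ denotes the pairs
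  $(\Gamma_0+\dots+\Gamma_p,\beta)$ where
  $(\Gamma_0,([\alpha_1,\dots,\alpha_p],\beta))\in s$ and
  $(\Gamma_k,\alpha_k)\in u$ for $1\le k\le p$;
\item a tuple $s=\langle s_j\rangle_j$ and its components determine each other
  by: $(\Gamma,(j,\beta))\in s$ iff $(\Gamma,\beta)\in s_j$;
\item an abstraction $\lambda x$ removes the multiset $\ms\alpha$ of $x$ from
  $\Gamma$, and replaces $\beta$ with $(\ms\alpha,\beta)$.
\end{itemize}
An equation between terms means that these sets are equal.

\section{Transport by bounded functions}\label{sec:transport}

\subsection{Finiteness spaces}

For a family $\fA$ of subsets of $A$, let $\fA^\perp$ consist of the subsets of
$A$ that meet each member of $\fA$ in a finite set. Always
$\fA\subseteq\fA^{\perp\perp}$, and $\fA$ is a \emph{finiteness structure} if
equality holds. It then contains the finite sets and is closed under subsets
and finite unions. A \emph{finiteness space} $\cA$ is a set $|\cA|$, its
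\emph{web}, with a finiteness structure $\fin\cA$. Its dual is
$\cA^\perp=(|\cA|,\fin\cA^\perp)$. The members of $\fin\cA$ are called
\emph{finitary} and those of $\fin\cA^\perp$ \emph{antifinitary}. We write
$\cN=(\N,\Pf\N)$.

For a set $H$ of functions $A\to\N$, let $\Bd(H)$ be the family of subsets of
$A$ on which each $h\in H$ is bounded.

\begin{lemma}\label{lem:bounded}
  The finiteness structures on $A$ are exactly the families $\Bd(H)$.
\end{lemma}
\begin{proof}
  If $a\notin\Bd(H)$, choose $h\in H$ and points $\alpha_n\in a$ with
  $h(\alpha_n)\ge n$. They form an infinite subset of $a$ which lies in
  $\Bd(H)^\perp$, so $a\notin\Bd(H)^{\perp\perp}$.

  Conversely, let $\fA=\fA^{\perp\perp}$ and let $H$ consist of the functions
  bounded on each member of $\fA$. If $a\notin\fA$, then $a$ contains distinct
  points $\alpha_0,\alpha_1,\dots$ forming a member of $\fA^\perp$. The
  function equal to $n$ at $\alpha_n$ and to $0$ elsewhere is in $H$ and is
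  unbounded on $a$. Hence $\fA=\Bd(H)$.
\end{proof}

\subsection{Transport and the connectives}

The next statement contains Lemma~3.4 and Corollary~3.6 of \citet{tv}.

\begin{lemma}[Transport]\label{lem:transport}
  Let $(\cB_k)_{k\in K}$ be finiteness spaces and let
  $f_k\subseteq A\times|\cB_k|$ satisfy $f_k\cdot\alpha\in\fin{\cB_k}$ for all
  $k\in K$ and $\alpha\in A$. Then
  \[
    \fA=\{a\subseteq A\st f_k\cdot a\in\fin{\cB_k}\text{ for all }k\}
  \]
  is a finiteness structure, said to be \emph{transported} by the $f_k$. It is
  the bidual of the family of sets $\bigcap_k f_k\backslash b_k$ with
  $b_k\in\fin{\cB_k}$.
\end{lemma}
\begin{proof}
  Write $\fin{\cB_k}=\Bd(H_k)$. For $h\in H_k$, the function
  $\alpha\mapsto\sup h(f_k\cdot\alpha)$ takes values in $\N$ by hypothesis
  (with $\sup\emptyset=0$), and it is bounded on $a$ iff $h$ is bounded on
  $f_k\cdot a$. So $\fA=\Bd(H)$, where $H$ is the set of all these functions.
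  The last claim holds because $\fA$ is the closure of the given family under
  subsets, so that both have the same dual.
\end{proof}

Transport by the projections, the support relation, the restrictions to
components and the index map into $(K,\Pf K)$ shows that the following are
finiteness spaces. Here $a$, $b$ and $a_k$ range over finitary sets.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
  \text{space}&\text{web}&\text{finitary sets: the subsets of}\\\hline
  \cA\otimes\cB & |\cA|\times|\cB| & a\times b\\
  {!\cA} & |\cA|^! & a^!\\
  \With_{k\in K}\cA_k & \sum_{k\in K}|\cA_k| & \sum_{k\in K} a_k\\
  \Loplus_{k\in K}\cA_k & K\cup\sum_{k\in K}|\cA_k|\ \text{(disjoint union)}
    & K_0\cup\sum_{k\in K_0}a_k,\quad K_0\in\Pf K
\end{array}
\]
Put $\cA^{\with K}=\With_{k\in K}\cA$ and
$\cA\Rightarrow\cB=({!\cA}\otimes\cB^\perp)^\perp$. The dual of
$\cA_1\Rightarrow\cA_2\Rightarrow\cB$ is then
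${!\cA_1}\otimes({!\cA_2}\otimes\cB^\perp)$. Thus, by definition, a
multirelation $R$ is finitary in $\cA_1\Rightarrow\cA_2\Rightarrow\cB$ iff
\begin{equation}\label{eq:box}
  R\cap(a_1^!\times a_2^!\times b')\text{ is finite for all finitary $a_1,a_2$
  and antifinitary $b'$.}
\end{equation}

\section{Induction and fixpoints}\label{sec:fix}

\subsection{The space of paths}

Fix arbitrary sets $I$ and $J_i$ and finiteness spaces $\cA_i$ ($i\in I$), and
let $\cT$ be as in the introduction. Least fixpoints refer to \emph{finiteness
inclusion}: $\cA\sqsubseteq\cB$ if $|\cA|\subseteq|\cB|$ and
$\fin\cA\subseteq\fin\cB$.

The points of $|\cT\cX|$ have three distinct forms, $i$, $(i,(1,\alpha))$ and
$(i,(2,(j,\tau)))$, which we abbreviate to $i$, $i\alpha$ and $ij\tau$. The set
$L$ of \emph{paths} is the least set containing $i$, $i\alpha$ and $ij\tau$
whenever $i\in I$, $\alpha\in|\cA_i|$, $j\in J_i$ and $\tau\in L$. An
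\emph{address} of length $n\ge0$ is a word $\pi=i_1j_1\cdots i_nj_n$ with
$j_k\in J_{i_k}$. Each path is uniquely of the form $\pi i$ or $\pi i\alpha$,
and its \emph{length} is that of $\pi$. A \emph{branch} is an infinite word
$\xi=i_1j_1i_2j_2\cdots$ with $j_k\in J_{i_k}$, and $\xi_n$ is its initial
address of length $n$.

For $t\subseteq L$, let $\sort(t)\subseteq I$ be the set of first letters of
its paths, and put
\[
  \lab_i(t)=\{\alpha\in|\cA_i|\st i\alpha\in t\},\qquad
  t/\pi=\{\tau\in L\st\pi\tau\in t\}.
\]
The sets $t/ij$, for $i\in I$ and $j\in J_i$, are the \emph{children} of $t$.
Say that $t$ has a \emph{finitary root} if $\sort(t)$ is finite and
$\lab_i(t)\in\fin{\cA_i}$ for all $i$. For every space $\cX$, the definition of
$\cT$ reads:
\begin{equation}\label{eq:unfold}
  t\in\fin{\cT\cX}\iff
  t\text{ has a finitary root and all its children are in }\fin\cX.
\end{equation}

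\begin{definition}\label{def:trees}
  Let $\cL=(L,\fL)$, where $\fL$ consists of the sets $t\subseteq L$ such that:
  \begin{itemize}
  \item[(a)] for each address $\pi$, the set $t/\pi$ has a finitary root;
  \item[(b)] for each branch $\xi$, the set $t/\xi_n$ is empty for all large
    $n$.
  \end{itemize}
\end{definition}

In other words, $\fL$ is transported from $(I,\Pf I)$, the $\cA_i$ and $\cN$,
respectively, by the relations
\begin{align*}
  \sort_\pi&=\{(\pi\tau,i)\st\tau\in L\text{ begins with }i\},\\
  \val_{\pi,i}&=\{(\pi i\alpha,\alpha)\st\alpha\in|\cA_i|\},\\
  \len_\xi&=\{(\xi_n\tau,n)\st n\in\N,\ \tau\in L\}.
\end{align*}
Each of them sends a path to a finite set, so $\cL$ is a finiteness space by
Lemma~\ref{lem:transport}.

\begin{lemma}\label{lem:fix}
  $\cT\cL=\cL$. In particular, the children of a member of $\fL$ are in $\fL$.
\end{lemma}
\begin{proof}
  Both webs are $L$. Since $t/ij\pi=(t/ij)/\pi$, condition (b) and condition
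  (a) for nonempty $\pi$ together say that all children of $t$ are in $\fL$.
  Condition (a) for the empty address says that $t$ has a finitary root. Now
  apply \eqref{eq:unfold}.
\end{proof}

\begin{lemma}[Induction]\label{lem:ind}
  Suppose that $\fQ\subseteq\fL$ contains $\emptyset$, and contains each
  $t\in\fL$ whose children are all in $\fQ$. Then $\fQ=\fL$.
\end{lemma}
\begin{proof}
  Any $t\in\fL\setminus\fQ$ is nonempty and has a child in $\fL\setminus\fQ$.
  Choosing such children repeatedly gives a branch $\xi$ with every $t/\xi_n$
  nonempty, contrary to (b).
\end{proof}

\begin{corollary}\label{cor:least}
  $\cL$ is the least fixpoint of $\cT$.
\end{corollary}
\begin{proof}
  Let $\cT\cX=\cX$. By \eqref{eq:unfold}, Lemma~\ref{lem:ind} applies to
  $\fQ=\fL\cap\fin\cX$. So $\fL\subseteq\fin\cX$, and taking singletons gives
  $L\subseteq|\cX|$.
\end{proof}

\subsection{Finite and infinite signatures}

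Let $\val_i=\bigcup_\pi\val_{\pi,i}$, and let $\len$ map each path to its
length. These relations transport the finiteness structure
\[
  \fG=\{t\subseteq L\st\len\cdot t\text{ is finite and }
  \val_i\cdot t\in\fin{\cA_i}\text{ for all }i\},
\]
which is the one named in the theorem of Tasson and Vaux.

\begin{lemma}\label{lem:finite}
  If $I$ and all the $J_i$ are finite, then $\fL=\fG$.
\end{lemma}
\begin{proof}
  A set $t\in\fG$ satisfies (a) because $I$ is finite and
  $\lab_i(t/\pi)\subseteq\val_i\cdot t$, and satisfies (b) because its lengths
  are bounded. The converse follows by Lemma~\ref{lem:ind} from
  \[
    \len\cdot t\subseteq\{0\}\cup\bigcup_{i,j}\bigl(1+\len\cdot(t/ij)\bigr),
    \qquad
    \val_k\cdot t=\lab_k(t)\cup\bigcup_{i,j}\val_k\cdot(t/ij),
  \]
  since these unions have finitely many terms.
\end{proof}

\begin{counter}\label{cex:infinite}
  In every other case $(L,\fG)$ is not a fixpoint of $\cT$, so $\fL\ne\fG$. If
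  $I$ is infinite, the set of paths $t=I$ is in $\fG$, but its root is not
  finitary. If some $J_i$ contains distinct elements $j_1,j_2,\dots$, take
  $t=\{(ij_n)^n\,i\st n\ge1\}$. Its root is finitary and each child has at most
  one element, so $t$ is finitary in $\cT(L,\fG)$. But its lengths are
  unbounded, so $t\notin\fG$.
\end{counter}

\section{The lazy datatype of trees}\label{sec:data}

\subsection{Constructors and iterator}

For $i\in I$, the constructor is
\[
  \node_i=\{([\,],[\,],i)\}
  \cup\{([\alpha],[\,],i\alpha)\st\alpha\in|\cA_i|\}
  \cup\{([\,],[(j,\tau)],ij\tau)\st j\in J_i,\ \tau\in L\}.
\]
Prefixes act on multisets elementwise: $i\ms\alpha$, $j\ms\tau$ and
$i\ms\sigma$ are obtained by $\alpha\mapsto i\alpha$, $\tau\mapsto(j,\tau)$ and
$(j,\tau)\mapsto ij\tau$.

Fix a finiteness space $\cB$ and put
$\Phi=\With_{i\in I}(\cA_i\Rightarrow\cB^{\with J_i}\Rightarrow\cB)$. For
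$R\subseteq L^!\times|\Phi|^!\times|\cB|$, let
\[
  S_i(R)=\lambda a\,\lambda u\,\lambda f\,
  \bigl(f_i\,a\,\langle R\,u_j\,f\rangle_{j\in J_i}\bigr).
\]
By the rules of Section~\ref{sec:rel}, this is the set of all tuples
\begin{equation}\label{eq:step}
\begin{gathered}
  \Bigl(\ms\alpha,\ \sum_{k=1}^p j_k\ms\tau_k,\
    [\phi]+\sum_{k=1}^p\ms\phi_k,\ \beta\Bigr),\qquad\text{where }p\ge0,\\
  \phi=\bigl(i,\ms\alpha,[(j_1,\beta_1),\dots,(j_p,\beta_p)],\beta\bigr)
    \in|\Phi|
  \quad\text{and}\quad(\ms\tau_k,\ms\phi_k,\beta_k)\in R\text{ for all }k.
\end{gathered}
\end{equation}
Each $S_i$ is monotonic, so there is a least multirelation $\iter$ such that
\begin{equation}\label{eq:iter}
  \iter=\bigl\{([i]+i\ms\alpha+i\ms\sigma,\ \ms\phi,\ \beta)\st
  i\in I,\ (\ms\alpha,\ms\sigma,\ms\phi,\beta)\in S_i(\iter)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:equation}
  For all $i\in I$,
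  $\lambda a\,\lambda u\,\lambda f\,(\iter\,(\node_i\,a\,u)\,f)=S_i(\iter)$.
\end{lemma}
\begin{proof}
  By the definition of $\node_i$, the left side consists of the tuples
  $(\ms\alpha,\ms\sigma,\ms\phi,\beta)$ such that
  $(m[i]+i\ms\alpha+i\ms\sigma,\ms\phi,\beta)\in\iter$ for some $m\in\N$. The
  three forms of paths being distinct, \eqref{eq:iter} shows that this
  membership holds iff $m=1$ and
  $(\ms\alpha,\ms\sigma,\ms\phi,\beta)\in S_i(\iter)$.
\end{proof}

\subsection{The finiteness property}

\begin{lemma}\label{lem:node}
  $\node_i$ is finitary in $\cA_i\Rightarrow\cL^{\with J_i}\Rightarrow\cL$.
\end{lemma}
\begin{proof}
  Let $a\in\fin{\cA_i}$, $u\in\fin{\cL^{\with J_i}}$ and $t'\in\fL^\perp$. By
  \eqref{eq:unfold}, the set
  $t=\{i\}\cup\{i\alpha\st\alpha\in a\}\cup\{ij\tau\st(j,\tau)\in u\}$ is
  finitary in $\cT\cL=\cL$. An element of
  $\node_i\cap(a^!\times u^!\times t')$ is determined by its last component,
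  which lies in the finite set $t\cap t'$. So \eqref{eq:box} holds.
\end{proof}

\begin{lemma}\label{lem:iter}
  $\iter$ is finitary in $\cL\Rightarrow\Phi\Rightarrow\cB$.
\end{lemma}
\begin{proof}
  Fix $f=\sum_i f_i\in\fin\Phi$ and write
  $E(t,b')=\iter\cap(t^!\times f^!\times b')$. We prove by induction on
  $t\in\fL$ (Lemma~\ref{lem:ind}) that $E(t,b')$ is finite for every
  antifinitary $b'$. For $t=\emptyset$ this set is empty, since the first
  component in \eqref{eq:iter} is never $[\,]$.

  Assume the claim for the children of $t$. Then each set
  $b_{ij}=\{\beta\st E(t/ij,\{\beta\})\ne\emptyset\}$ has finite intersection
  with every antifinitary set, so it is finitary in $\cB$. Hence
  $b_i=\sum_{j\in J_i}b_{ij}$ is finitary in $\cB^{\with J_i}$.

  By \eqref{eq:iter}, each element of $E(t,b')$ is built from a sort $i$, a
  point $\phi$ and triples $(\ms\tau_k,\ms\phi_k,\beta_k)$ as in
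  \eqref{eq:step}. Its membership in $t^!\times f^!\times b'$ gives:
  \begin{itemize}
  \item[(i)] $i\in\sort(t)$;
  \item[(ii)] $(\ms\tau_k,\ms\phi_k,\beta_k)\in E(t/ij_k,\{\beta_k\})$, and
    hence $(j_k,\beta_k)\in b_i$, for all $k$;
  \item[(iii)] $(\ms\alpha,[(j_1,\beta_1),\dots,(j_p,\beta_p)],\beta)
    \in f_i\cap(\lab_i(t)^!\times b_i^!\times b')$.
  \end{itemize}
  Recall that $t$ has a finitary root. So (i) leaves finitely many choices of
  $i$. For each of them, (iii) leaves finitely many choices of $\phi$, by
  \eqref{eq:box} applied to $f_i$. Each $\phi$ fixes $p$ and, up to order, the
  pairs $(j_k,\beta_k)$. As singletons are antifinitary, (ii) and the induction
  hypothesis then leave finitely many choices of the $p$ triples.
\end{proof}

Corollary~\ref{cor:least}, Lemma~\ref{lem:finite},
Counter-example~\ref{cex:infinite} and the three lemmas of this section
together give the main result.

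\begin{theorem}\label{thm:main}
  Let $I$ and $(J_i)_{i\in I}$ be arbitrary sets, and let $(\cA_i)_{i\in I}$
  and $\cB$ be finiteness spaces. The least fixpoint of
  $\cX\mapsto\Loplus_{i\in I}(\cA_i\with\cX^{\with J_i})$ is the space $\cL$ of
  paths, with the finiteness structure transported by the relations
  $\sort_\pi$, $\val_{\pi,i}$ and $\len_\xi$. This is the structure transported
  by the $\val_i$ and $\len$ iff $I$ and all the $J_i$ are finite. In all
  cases, and for all $i\in I$:
  \begin{itemize}
  \item $\node_i\in\fin{\cA_i\Rightarrow\cL^{\with J_i}\Rightarrow\cL}$;
  \item $\iter\in\fin{\cL\Rightarrow
    \With_{k\in I}(\cA_k\Rightarrow\cB^{\with J_k}\Rightarrow\cB)
    \Rightarrow\cB}$;
  \item $\lambda a\,\lambda u\,\lambda f\,
    \bigl(\iter\,(\node_i\,a\,u)\,f\bigr)
    =\lambda a\,\lambda u\,\lambda f\,
    \bigl(f_i\,a\,\langle\iter\,u_j\,f\rangle_{j\in J_i}\bigr)$.
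  \end{itemize}
\end{theorem}

The correction for infinite signatures cannot be avoided by taking $(L,\fG)$ as
the definition of the datatype, even with other constructors and another
iterator.

\begin{counter}
  Let $I=\N$, $J_i=|\cA_i|=\emptyset$ and $\cB=\cN$. Then $L\in\fG$, and
  $f=\{(i,[\,],[\,],i)\st i\in\N\}$ is finitary in $\Phi$. Any multirelations
  $\node_i$ and $\iter$ satisfying the equation of the theorem give
  $i\in\iter\,(\node_i\,\emptyset\,\emptyset)\,f\subseteq\iter\,L\,f$ for all
  $i$. So $\iter\cap(L^!\times f^!\times\N)$ is infinite, although $\N$ is
  antifinitary in $\cN$.
\end{counter}

With empty spaces of labels and two sorts, of arities $0$ and $1$, the theorem
gives the lazy integers of system~$T$ with their iterator. Adding a sort of
arity $\N$ gives a type of Brouwer ordinals.

The same proof covers the recursor, whose step functions also receive the
subtrees. Replace $f_i\,a$ with $f_i\,a\,u$ in the definition of $S_i$. Then
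$\phi$ has a further component in $(J_i\times L)^!$, which is added to the
second component of the tuple in \eqref{eq:step}. Lemma~\ref{lem:equation} is
unchanged, and the product in (iii) gains the factor $(\sum_j t/ij)^!$, where
$\sum_j t/ij$ is finitary in $\cL^{\with J_i}$ by Lemma~\ref{lem:fix}.

\end{document}
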